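\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of energy conservation for the 3D Euler equations on $\T^2\times\R_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Robinson, Rodrigo \& Skipper on energy conservation for the incompressible Euler equations on $D_+:=\T^2\times\R_+$. Their theorem concerns weak solutions $u\in L^3(0,T;L^3(D_+))$ for which
$$
\lim_{|y|\to 0}\frac{1}{|y|}\int_{t_1}^{t_2}\int_{\{x_3>|y|\}}|u(t,x+y)-u(t,x)|^3\dd x\dd t=0,
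$$
and which are in addition bounded near the boundary and continuous at it.

Our proof uses only time-independent test functions. It needs no Helmholtz decomposition, no mollified equation and no result for domains without boundary. It also makes no use of the two assumptions at the boundary, which are therefore unnecessary: incompressibility alone bounds the normal velocity near the boundary by the horizontal increments of $u$.
\end{abstract}

\section{Introduction}

Smooth solutions of the incompressible Euler equations
$$
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0
$$
in a domain with impermeable walls have constant kinetic energy. \citet{Onsager} predicted that for rough solutions the threshold for energy conservation lies at one third of a derivative.

In the absence of boundaries, conservation above this threshold was established by \citet{Eyink} under a condition on the Fourier coefficients, and by \citet{CET} for $u\in L^3(0,T;B^\alpha_{3,\infty})$ with $\alpha>1/3$. \citet{DR} wrote the energy defect as a cubic expression in the increments of $u$. \citet{CCFS} obtained a condition at the critical exponent, which \citet{Shvydkoy} put in the form
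$$
\lim_{|y|\to 0}\frac{1}{|y|}\int_0^T\int|u(t,x+y)-u(t,x)|^3\dd x\dd t=0.
$$

\citet{RRS1} treated the domain $D_+:=\T^2\times\R_+$. Their main theorem says that a weak solution $u\in L^3(0,T;L^3(D_+))$ conserves energy on $[t_1,t_2]$ if it satisfies the bulk condition
\begin{equation}\label{bulk}
\lim_{|y|\to 0}\frac{1}{|y|}\int_{t_1}^{t_2}\int_{\{x_3>|y|\}}|u(t,x+y)-u(t,x)|^3\dd x\dd t=0
\end{equation}
and the two further conditions
\begin{equation}\label{extra}
\begin{gathered}
u\in L^3(0,T;L^\infty(\T^2\times[0,\delta)))\quad\text{for some }\delta>0,\\
u(t,\cdot)\text{ is continuous at each point of }\partial D_+\text{ for almost every }t.
\end{gathered}
\end{equation}
They first prove a theorem on $\T^2\times\R$. This takes a Helmholtz decomposition, an enlarged class of test functions, a Lipschitz estimate in time for the mollified velocity, and a mollified form of the equations. They then show that the reflection of $u$ solves the equations on $\T^2\times\R$, and use \eqref{extra} to control its increments across the boundary. A second proof \citep{RRS2}, for solutions that are continuous near the boundary, avoids the pressure by testing with a mollification of the reflected field. It retains the first three of these preliminary steps, and continues with a commutator estimate involving two different extensions of $u$.

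For bounded domains, \citet{BT} proved conservation for $u\in L^3(0,T;C^{0,\alpha})$ with $\alpha>1/3$, and \citet{Huynh} reached $L^3(0,T;B^{1/3}_{3,1})$ on compact manifolds with boundary. Both require more regularity than \eqref{bulk}. \citet{DN}, \citet{BTW} and \citet{NN} argue from the local energy balance. They make assumptions involving the pressure near the boundary, so their statements do not contain the theorem above.

In this paper we prove that theorem directly, and without using \eqref{extra} (Theorem \ref{main}). A telescoping sum gives the balance law for a regularised energy (Lemma \ref{balance}); this replaces all four of the preliminary steps. The flux in this law is bounded by the increments of $u$ and by the size of $u_3$ in a thin strip (Lemma \ref{flux}). Since $\partial_3u_3=-\partial_1u_1-\partial_2u_2$, the second of these quantities is controlled by the first (Lemma \ref{normal}), and the first is small by \eqref{bulk} (Lemma \ref{dyadic}). Nothing is used beyond basic facts about integrals, mollifiers and weak convergence.

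Several ingredients are borrowed. The reflection is that of \citet{RRS1}, and its use to manufacture test functions comes from \citet{RRS2}. Identity \eqref{DRid} is the integrated form of the identity of \citet{DR}. Telescoping a quadratic form over a partition is a standard device, familiar from proofs of It\^o's formula for the square of a norm \citep{KR}, and the dyadic sum in Lemma \ref{dyadic} is also standard. Recovering the vertical velocity from the horizontal divergence is routine for the hydrostatic equations (see \citealp{BMT}, for example). The observation that this makes \eqref{extra} redundant appears to be new. The closest result we know is that of \citet{DRI}, who show that a divergence-free $BV$ field tangent to the boundary has zero normal trace in a strong (Lebesgue) sense.

\section{An approximate energy balance on $\T^2\times\R_+$}

We take $\T=\R/2\pi\Z$ and $\R_+=[0,\infty)$, and write $D:=\T^2\times\R$. Throughout, $0<\eps<1$. Constants denoted by $C$ depend only on the choice of mollifiers, while $C_\eps$ may also depend on $\eps$.

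\subsection{Weak solutions on $D_+$}

For vector fields on $D_+$ we write, summing over repeated indices,
$$
\langle f,g\rangle=\int_{D_+}f_ig_i\dd x\qquad\text{and}\qquad
\langle f\otimes f:\nabla g\rangle=\int_{D_+}f_if_j\,\partial_ig_j\dd x.
$$
Let $\D_\sigma$ be the space of smooth divergence-free fields with compact support in $\{x_3>0\}$, and let $H_\sigma$ be its closure in $L^2(D_+)$. As usual, membership of $H_\sigma$ encodes both incompressibility and the boundary condition $u_3=0$.

\begin{definition}[Weak solution]\label{weakdef}
A weak solution of the Euler equations on $D_+$ is a weakly continuous map $u\colon[0,T]\to H_\sigma$ such that
\begin{equation}\label{weak}
\langle u(t)-u(s),\psi\rangle=\int_s^t\langle u(\tau)\otimes u(\tau):\nabla\psi\rangle\dd\tau,\qquad 0\le s\le t\le T,
\end{equation}
for every divergence-free $\psi\in C_c^\infty(D)$ with $\psi_3=0$ on $\{x_3=0\}$.
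\end{definition}

If $(u,p)$ is a weak solution in the sense of \citet{RRS1} then $u$ satisfies this definition. Indeed, each such $\psi$, restricted to $D_+$ and taken constant in time, is one of their test functions. Their pressure enters only through its pairing with $\psi_3$ on the boundary, which vanishes. Subtracting their identities at the times $t$ and $s$ gives \eqref{weak}.

Since $u$ is weakly continuous on a compact interval, $M:=\sup_t\|u(t)\|_{L^2}$ is finite.

\subsection{Mollification up to the boundary}

For a point or a vector $x$ let $x^*:=(x_1,x_2,-x_3)$. We extend a field $f\in L^2(D_+)$ to a field $f_E$ on $D$ by requiring that $f_E(x^*)=f_E(x)^*$ for $x_3\neq0$. Fix a radial function $\varphi\in C_c^\infty(B(0,1))$ with integral one, regard $\varphi_\eps(x)=\eps^{-3}\varphi(x/\eps)$ as a function on $D$, and set
$$
f_\eps(x):=\int_D\varphi_\eps(x-y)f_E(y)\dd y.
$$
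Then $f_\eps$ is smooth, $f_\eps\to f$ in $L^2(D_+)$ as $\eps\to0$, and Young's inequality gives
\begin{equation}\label{bounded}
\|f_\eps\|_{L^2(D)}+\|\nabla f_\eps\|_{L^\infty(D)}\le C_\eps\|f\|_{L^2(D_+)}.
\end{equation}
Because $\varphi$ is radial we have $f_\eps(x^*)=f_\eps(x)^*$. Hence the third component of $f_\eps$ vanishes on $\{x_3=0\}$, and
\begin{equation}\label{symmetric}
\langle f,g_\eps\rangle=\frac12\int_Df_E\cdot g_\eps\dd x=\frac12\int_Df_\eps\cdot g_E\dd x=\langle f_\eps,g\rangle.
\end{equation}

If $f\in\D_\sigma$ then $f_E$ is smooth, compactly supported and divergence free, so $f_\eps$ is an admissible test function in Definition \ref{weakdef}. By \eqref{bounded} and the density of $\D_\sigma$ in $H_\sigma$ it follows that
\begin{equation}\label{admissible}
\text{for every }f\in H_\sigma,\quad\nabla\cdot f_\eps=0\text{ on }D\text{ and \eqref{weak} holds with }\psi=f_\eps.
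\end{equation}

\subsection{Testing at frozen times}

We work with the regularised energy $E_\eps(t):=\langle u(t),u_\eps(t)\rangle$, which converges to $\|u(t)\|_{L^2}^2$ as $\eps\to0$ for every $t$. Its balance law can be found without differentiating in time.

\begin{lemma}\label{balance}
If $u$ is a weak solution and $0\le s\le t\le T$ then
$$
E_\eps(t)-E_\eps(s)=2\int_s^t\langle u(\tau)\otimes u(\tau):\nabla u_\eps(\tau)\rangle\dd\tau.
$$
\end{lemma}

\begin{proof}
For $a\le b$, using first \eqref{symmetric} and then \eqref{admissible},
\begin{align*}
E_\eps(b)-E_\eps(a)&=\langle u(b)-u(a),u_\eps(a)+u_\eps(b)\rangle\\
&=\int_a^b\langle u(\tau)\otimes u(\tau):\nabla u_\eps(a)+\nabla u_\eps(b)\rangle\dd\tau.
\end{align*}
Divide $[s,t)$ into $n$ equal intervals, and let $[a_n(\tau),b_n(\tau))$ be the one containing $\tau$. Summing over these intervals gives
$$
E_\eps(t)-E_\eps(s)=\int_s^t\langle u(\tau)\otimes u(\tau):\nabla u_\eps(a_n(\tau))+\nabla u_\eps(b_n(\tau))\rangle\dd\tau.
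$$
By \eqref{bounded}, for fixed $x$ the entries of $\nabla u_\eps(\tau,x)$ are bounded linear functionals of $u(\tau)$. They are therefore continuous in $\tau$, and they are bounded by $C_\eps M$. Since $|u|^2$ is integrable on $(s,t)\times D_+$, we may let $n\to\infty$ by dominated convergence.
\end{proof}

\subsection{Bounding the flux}

From now on we fix $0\le t_1<t_2\le T$ and a weak solution $u\in L^3((t_1,t_2)\times D_+)$. We write $\|\cdot\|_3$ for the norm of this space, and $\|\cdot\|_{3,A}$ for the norm of $L^3((t_1,t_2)\times(A\cap D_+))$. Set
$$
\delta_hu(t,x):=u(t,x+h)-u(t,x)\qquad\text{and}\qquad
\omega(\eps):=\sup_{|h|\le\eps,\ h_3\ge0}\|\delta_hu\|_3.
$$

\begin{lemma}\label{flux}
We have
$$
\int_{t_1}^{t_2}|\langle u\otimes u:\nabla u_\eps\rangle|\dd t\le\frac{C}{\eps}\Big(\omega(\eps)^3+\|u_3\|_{3,\{x_3<\eps\}}^3\Big).
$$
\end{lemma}

\begin{proof}
Fix a time at which $u\in L^3(D_+)$, so that all the integrals below converge absolutely. The kernel $k(x,y):=u_E(x)\cdot\nabla\varphi_\eps(x-y)$ satisfies
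$$
\int_Dk(x,y)\dd y=0\qquad\text{and}\qquad\int_Dk(x,y)\dd x=-\nabla\cdot u_\eps(y)=0,
$$
the latter by \eqref{admissible}. So $k$ integrates to zero against both $|u_E(x)|^2$ and $|u_E(y)|^2$. As $u_E\otimes u_E:\nabla u_\eps$ is even in $x_3$, we obtain
\begin{align}
2\langle u\otimes u:\nabla u_\eps\rangle&=\iint_{D\times D}k(x,y)\,u_E(x)\cdot u_E(y)\dd x\dd y\notag\\
&=-\frac12\iint_{D\times D}k(x,y)\,|u_E(x)-u_E(y)|^2\dd x\dd y\notag\\
&=-\frac14\iint_{D\times D}\nabla\varphi_\eps(x-y)\cdot(u_E(x)-u_E(y))\,|u_E(x)-u_E(y)|^2\dd x\dd y.\label{DRid}
\end{align}
In the last step we symmetrised in $x$ and $y$, using the fact that $\nabla\varphi_\eps$ is odd.

Now use $|\nabla\varphi_\eps|\le C\eps^{-4}$ and reflect each variable into $D_+$. This gives
$$
|\langle u\otimes u:\nabla u_\eps\rangle|\le\frac{C}{\eps^4}\iint\limits_{\substack{x,y\in D_+\\|x-y|<\eps}}|u(x)-u(y)|^3\dd x\dd y+\frac{C}{\eps^4}\iint\limits_{\substack{x,y\in D_+\\|x-y^*|<\eps}}|u(x)-u(y)^*|^3\dd x\dd y.
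$$
In the second integral we have $|x-y|\le|x-y^*|<\eps$, $y_3<\eps$, and
$$
|u(x)-u(y)^*|\le|u(x)-u(y)|+2|u_3(y)|.
$$
That integral is therefore at most $C$ times the first, plus $C\eps^3\int_{\{0<y_3<\eps\}}|u_3|^3\dd y$. By symmetry in $x$ and $y$, the first integral equals
$$
2\int_{\{|h|<\eps,\ h_3>0\}}\int_{D_+}|\delta_hu|^3\dd x\dd h,
$$
and the integral of this over $(t_1,t_2)$ is at most $C\eps^3\omega(\eps)^3$.
\end{proof}

\section{Two estimates near the boundary}

We now estimate the two terms in Lemma \ref{flux}. The first estimate takes the place of the assumptions \eqref{extra}.

\begin{lemma}\label{normal}
We have $\|u_3\|_{3,\{x_3<\eps\}}\le C\omega(\eps)$.
\end{lemma}

\begin{proof}
We mollify in the horizontal variables only. Identify $\R^2$ with the plane $\{h_3=0\}$, let $\rho_\eps(h)=\eps^{-2}\rho(h/\eps)$ be a standard mollifier on $\R^2$ supported in $\{|h|<\eps\}$, and set $v(t,x):=\int_{\R^2}\rho_\eps(h)u(t,x+h)\dd h$. Then
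$$
v-u=\int_{\R^2}\rho_\eps(h)\,\delta_hu\dd h\qquad\text{and}\qquad
\partial_jv=-\int_{\R^2}\partial_j\rho_\eps(h)\,\delta_hu\dd h\quad(j=1,2),
$$
so Minkowski's inequality gives $\|v-u\|_3\le\omega(\eps)$ and $\|\partial_jv\|_3\le C\omega(\eps)/\eps$ for $j=1,2$.

For each $t$ and almost every $x$ with $0<x_3<\eps$ we have
$$
v_3(t,x)=-\int_0^{x_3}(\partial_1v_1+\partial_2v_2)(t,x_1,x_2,z)\dd z.
$$
This is clear if $u(t)\in\D_\sigma$, since then $v(t)\in\D_\sigma$. It extends to $u(t)\in H_\sigma$ because both sides, as elements of $L^2(\T^2\times(0,\eps))$, depend continuously on $u(t)\in L^2(D_+)$. H\"older's inequality in $z$ now yields
$$
\|v_3\|_{3,\{x_3<\eps\}}\le\eps\,\|\partial_1v_1+\partial_2v_2\|_3\le C\omega(\eps),
$$
and we conclude by writing $u_3=v_3-(v_3-u_3)$.
\end{proof}

The bulk condition \eqref{bulk} says precisely that
$$
\eta(\eps):=\sup_{0<|y|\le\eps}|y|^{-1/3}\,\|\delta_yu\|_{3,\{x_3>|y|\}}
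$$
tends to zero with $\eps$. Unlike $\omega$, this quantity omits a strip next to the boundary. The second estimate shows that the omission is harmless.

\begin{lemma}\label{dyadic}
We have $\omega(\eps)\le9\,\eps^{1/3}\eta(\eps)$.
\end{lemma}

\begin{proof}
Let $\xi_k:=(0,0,2^{-k}\eps)$. Translation is continuous in $L^3$, so $u(\cdot+\xi_k)\to u$ as $k\to\infty$. Since $\xi_{k-1}=2\xi_k$ and $\sum_{k\ge1}2^{-k/3}<4$, it follows that
$$
\|\delta_{\xi_0}u\|_3\le\sum_{k\ge1}\|u(\cdot+2\xi_k)-u(\cdot+\xi_k)\|_3
=\sum_{k\ge1}\|\delta_{\xi_k}u\|_{3,\{x_3>|\xi_k|\}}\le4\,\eps^{1/3}\eta(\eps).
$$
Given $h$ with $|h|\le\eps$ and $h_3\ge0$, we pass from $x$ to $x+h$ by way of $x+\xi_0$ and $x+\xi_0+h$. This gives
\begin{equation*}
\|\delta_hu\|_3\le2\|\delta_{\xi_0}u\|_3+\|\delta_hu\|_{3,\{x_3>\eps\}}\le9\,\eps^{1/3}\eta(\eps).\qedhere
\end{equation*}
\end{proof}

\section{Energy conservation on $D_+$}

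Combining the four lemmas gives the main result. By the remark after Definition \ref{weakdef}, it contains the theorem of \citet{RRS1}.

\begin{theorem}\label{main}
Let $u$ be a weak solution of the Euler equations on $D_+$ that belongs to $L^3(t_1,t_2;L^3(D_+))$ and satisfies
$$
\lim_{|y|\to 0}\frac{1}{|y|}\int_{t_1}^{t_2}\int_{\{x_3>|y|\}}|u(t,x+y)-u(t,x)|^3\dd x\dd t=0.
$$
Then $\|u(t)\|_{L^2(D_+)}=\|u(s)\|_{L^2(D_+)}$ for all $s,t\in[t_1,t_2]$.
\end{theorem}

\begin{proof}
Lemmas \ref{balance}, \ref{flux}, \ref{normal} and \ref{dyadic}, applied in that order, show that
$$
|E_\eps(t)-E_\eps(s)|\le\frac{C}{\eps}\Big(\omega(\eps)^3+\|u_3\|_{3,\{x_3<\eps\}}^3\Big)\le\frac{C}{\eps}\,\omega(\eps)^3\le C\eta(\eps)^3.
$$
As $\eps\to0$ the left-hand side tends to $\big|\|u(t)\|_{L^2}^2-\|u(s)\|_{L^2}^2\big|$ and the right-hand side tends to zero.
\end{proof}

The hypotheses of Theorem \ref{main} do not imply \eqref{extra}. To see this, let $g$ be smooth on $(0,\infty)$, equal to $\log\log(1/z)$ for small $z$ and zero for large $z$. The shear flow $u=(g(x_3),0,0)$ is a steady weak solution in $L^3(D_+)$ that is unbounded near the boundary. With $r=|y|$, the substitution $x_3=rz$ gives
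$$
\frac1r\int_r^\infty|g(x_3+y_3)-g(x_3)|^3\dd x_3\le\int_1^\infty\left(\int_{z-1}^{z+1}r|g'(r\zeta)|\dd\zeta\right)^3\dd z.
$$
The function $zg'(z)$ is bounded and tends to zero as $z\to0$. So for each $z>1$ the inner integral tends to zero with $r$, and it is bounded by a fixed multiple of $\log\frac{z+1}{z-1}\in L^3(1,\infty)$. Thus \eqref{bulk} holds by dominated convergence.

\section{Conclusion}

At a flat wall, the increment condition familiar from domains without boundary is enough on its own for energy conservation. Neither the dimension nor the compactness of $\T^2$ played any role in the argument. The same proof therefore applies on $\T^{d-1}\times\R_+$ and on the half space $\R^{d-1}\times\R_+$, whose boundary has infinite measure, for every $d\ge2$. Flatness is used both in the reflection and in Lemma \ref{normal}, and we make no claim about curved boundaries.

\end{document}
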